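# M Theory on $AdS_4\times S^7/\Gamma$: Wrapped Branes and Exact Baryon Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wrapped branes in M theory on $AdS_4\times S^7/\Gamma$, where $\Gamma$ is any finite subgroup of $SU(4)$ acting freely on $S^7$. By evaluating the torsion anomaly of the M5 brane, we obtain a necessary and sufficient condition for a baryon vertex to exist at each value of the discrete torsion. For cyclic groups with arbitrary weights we also compute the M2 brane charge and the dimension of the baryon at finite $N$. The Casimir energy of the wrapped brane cancels the fractional M2 brane charge and leaves a shift fixed by the elements of $\Gamma$ of age one.

## I. Introduction

In the AdS/CFT correspondence [1], baryons, Pfaffians and domain walls are wrapped branes, and discrete torsion decides which wrappings are possible [2]. The ${\cal N}=8$ $SO/Sp$ gauge theories in three dimensions flow to two fixed points, which differ by the discrete torsion on ${\bf RP}^7$ [3]. Ahn, Kim, Lee and Yang [4] listed the wrapped branes on ${\bf RP}^7$ and proposed topological restrictions on them. They identified the baryon vertex with an M5 brane on a five-cycle, of classical dimension $N/2$.

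Much more is now known about the quotients with Chern-Simons duals [5]. On the ${\cal N}=6$ lens spaces, the fractional M2 brane charge was found in [6,7] and derived from eta invariants in [8]. Wrapped branes with strings attached were studied in [7,9], and the corresponding generalized symmetries in [10]. In these works the half-integral shift in the wrapping condition, when it is included, is obtained from the Freed-Witten anomaly in Type IIA theory. The M5 brane has an analogous anomaly, given by a torsion class [11,12,13]. To our knowledge this class has not been evaluated for the quotients considered here.

There is also a gap in the formula for the dimension. The classical mass of the brane is set by the M2 brane charge $Q$, which is not an integer. In calculations of the superconformal index, the value $N/2$ for the ground state is used without a one-loop correction [14]. For a general quotient no dual Lagrangian is available to supply the answer.

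In this paper we extend the analysis of [4] to every $Y=S^7/\Gamma$ with $\Gamma\subset SU(4)$ acting freely. Let $a\in H^4(Y,{\bf Z})$ be the discrete torsion. There are three results.

1. For every $\Gamma$ there is a class $a_*\in H^4(Y,{\bf Z})$ such that an M5 brane can wrap a five-cycle dual to $x\in H^2(Y,{\bf Z})$ if and only if $x(a-a_*)=0$. We give $a_*$ in closed form for all cyclic groups and all ${\cal N}\geq5$ quotients.
2. For $\Gamma={\bf Z}_k$ with arbitrary weights we find $Q$ modulo integers for every $a$. At $a=a_*$ the number $N=Q+(k^2-1)/24k$ is an integer, whatever the weights.
3. In that vacuum the baryon wrapped on $z_i=0$ has dimension
$$\Delta_i=\frac N2-2\sum_{{\rm age}(g)=1}\theta_i(g).\tag{1}$$
Here $g={\rm diag}(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_4})$ with $0<\theta_j<1$, and ${\rm age}(g)=\sum_j\theta_j$.

The first two results follow exactly from flux quantization and the known anomaly of the M5 brane. The third is a semiclassical derivation, with assumptions stated in section IIIC, and is exact for all sufficiently large $N$.

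In section II we compute the M2 brane charge and the restrictions on wrapped branes. In section III we treat domain walls and baryon vertices and derive (1). Section IV lists open problems.

## II. Branes on $S^7/\Gamma$

### A. The Classical Baryon Vertex

On $S^7$ with $n$ units of flux, an M5 brane on the five-sphere $z_1=0$ has dimension $n/2$ [4]. If $Y=S^7/{\bf Z}_k$ carries flux $Q$, its cover carries flux $kQ$. The brane on $S^5/{\bf Z}_k$ therefore has
$$\Delta_{\rm cl}=\frac1k\cdot\frac{kQ}{2}=\frac Q2 .$$
On ${\bf RP}^7$ without torsion $Q=N-1/16$ [3], so this gives $N/2-1/32$. That is impossible for a BPS operator of an ${\cal N}=8$ theory, and a correction of order $N^0$ is needed. We first determine $Q$, and then the condition for the brane to exist.

### B. The $S^7/\Gamma$ Orbifold

We orient $Y$ as the boundary of the unit ball in ${\bf C}^4/\Gamma$ and use the spin structure coming from $SU(4)$. The integral cohomology vanishes in degrees 1, 3 and 5, and
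$$H^2(Y)={\rm Hom}(\Gamma,U(1)),\qquad H^4(Y)=H^4(\Gamma),\qquad H^6(Y)=H_1(Y)=\Gamma^{\rm ab}.$$
A character $\chi$ defines a flat line bundle $L_\chi$, and hence a class $c_1(L_\chi)\in H^2(Y)$.

We normalize the four-form $G$ by dividing by $2\pi$. It obeys the quantization law [15]
$$G=a-\lambda/2,\qquad \lambda=p_1/2,$$
with $a$ integral. In the vacuum $G$ has no components along $Y$, so the internal three-form is determined by $a\in H^4(Y)$.

We use a spin eightfold $Z$ with boundary $Y$, over which $a$ and any chosen line bundles extend. It exists because $\Omega_7^{\rm spin}(X)=0$ for $X=BU(1)^r\times K({\bf Z},4)$. Indeed, the only term of total degree seven in the Atiyah-Hirzebruch spectral sequence is $H_6(X,{\bf Z}_2)$. The differentials $d_2$ into and out of it are dual to $Sq^2$ [16], and $Sq^2$ is exact at $H^6(X,{\bf Z}_2)$.

Since $Y$ is a rational homology sphere, classes of degree two and four on $Z$ have unique real lifts relative to the boundary. Their products can thus be integrated. We write $\equiv$ for equality modulo integers. The linking form on $H^4(Y)$ is $\langle c,c'\rangle\equiv\int_Zcc'$.

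Take the metric on $Z$ to be a product near the boundary, where the Pontryagin forms then vanish. For a virtual representation $R$ whose flat bundle extends over $Z$, the index theorem gives [17]
$$\int_Z\hat A\,{\rm ch}R\;\equiv\;\xi(R):=\frac1{|\Gamma|}\sum_{g\neq1}\frac{{\rm tr}_R\,g}{\det(1-g)} .\tag{2}$$
The tadpole condition [18,15,8] fixes the fractional part of the M2 brane charge:
$$Q\equiv\int_Z\Big(\tfrac12G^2-I_8\Big)=\int_Z\Big(\tfrac12a(a-\lambda)+30\hat A\Big),\qquad I_8=\frac{p_2-\lambda^2}{48}.\tag{3}$$

Now let $\Gamma={\bf Z}_k$, $k\geq2$, act with weights $w_1,\dots,w_4$ prime to $k$. We choose integer representatives such that
$$w_1+w_2+w_3+w_4=k\quad\text{and at least three }w_i\text{ are odd}.$$
For even $k$ the second condition is automatic. For odd $k$ it can be arranged by shifting two even weights by $k$ and $-k$. Let $L$ be the basic flat line bundle and put
$$u=c_1(L),\qquad W=w_1w_2w_3w_4,\qquad n_*=\frac{k^2+\sum_iw_i^2}{4}\in{\bf Z}.$$
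The group $H^4(Y)={\bf Z}_k$ is generated by $u^2$, and we write
$$a=nu^2,\qquad \ell=n-n_* .\tag{4}$$

The integrals we need can be evaluated by residues, as in the reciprocity law for higher Dedekind sums [19]. Let $r$ be a Laurent polynomial with integer coefficients, and let ${\cal P}$ be the eight-form part of $\hat A\,{\rm ch}\,r(L)$. Let ${\cal P}_0$ be the number obtained by setting $u=1$ and taking the Pontryagin roots to be $w_1,\dots,w_4,k$. In particular $\lambda$ is replaced by $2n_*$. We claim that
$$\int_Z{\cal P}\in{\bf Z}[1/k],\qquad \int_Z{\cal P}+\frac{{\cal P}_0}{kW}\in{\bf Z}[1/W].\tag{5}$$
Since $k$ and $W$ are coprime, these conditions determine the integral modulo one.

The first condition follows from (2), because $k/(1-\zeta)$ is an algebraic integer for every $k$-th root of unity $\zeta\ne1$. For the second, consider
$$\omega=\frac{r(z)\,dz}{z\,(1-z^{-k})\prod_i(1-z^{w_i})}.$$
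Its residues at the $k$-th roots of unity other than 1 add up to $\xi(r(L))$. Substituting $z=e^u$ and using $\sum w_i=k$ shows that its residue at $z=1$ is ${\cal P}_0/kW$.

Up to a sign and a power of $z$, the denominator of $\omega$ is $AB$, where
$$A=(z^k-1)(z-1)^4,\qquad B=\prod_i\frac{z^{|w_i|}-1}{z-1}.$$
Each factor of $B$ is invertible modulo $(z^k-1)/(z-1)$, since $w_i$ is prime to $k$, and it equals $|w_i|$ at $z=1$. Hence $A$ and $B$ generate the unit ideal over ${\bf Z}[1/W]$. We may therefore write $\omega=(f_1/A+f_2/B)\,dz$ with $f_1,f_2\in{\bf Z}[1/W][z^{\pm1}]$. The sum of the residues of $\omega$ at the zeros of $A$ is minus the sum of the residues of $f_1dz/A$ at $0$ and $\infty$. These lie in ${\bf Z}[1/W]$, which proves (5).

To apply (5), let $V=L+L^{-1}-2$. In degree eight,
$$\hat A\,{\rm ch}V=\frac{u^4-\lambda u^2}{12},\qquad \hat A\,{\rm ch}V^2=u^4 .$$
The integrand of (3) is then $\hat A\,{\rm ch}\big(30+6nV+\tfrac12n(n-1)V^2\big)$, which has the required form.

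When the Chern roots add up to zero, $I_8=c_4/24$. The roots $w_1,\dots,w_4,-k$ give $c_4=W-kW\sum_iw_i^{-1}$. So (5) says that
$$Q=-\frac{\ell^2}{2kW}+\frac1{24k}-\frac1{24}\sum_i\frac1{w_i}\quad\text{mod }{\bf Z}[1/W].$$
For every nonzero integer $w$ we have $(w^2-1)/24w\in{\bf Z}[1/w]$. We can thus replace $\sum 1/w_i$ by $\sum w_i=k$.

Choose an integer $W'$ as follows. If $k$ is even, require $WW'=1$ mod $2k$. If $k$ is odd, so that $W$ is even, require $W'$ to be even and $WW'=1$ mod $k$. In both cases $1/2kW$ can be replaced by $W'/2k$. The resulting expression lies in ${\bf Z}[1/k]$, and therefore
$$\boxed{\,Q\equiv-\frac{k^2-1}{24k}-\frac{W'\ell^2}{2k}\,}\tag{6}$$

For the ${\cal N}=6$ weights $(1,1,-1,k-1)$ we have $W'=1-k$. The last term of (6) becomes $\ell(k-\ell)/2k$ modulo one, in agreement with [7,8]. At $k=2$ we recover the charges $-1/16$ and $3/16$ of [3].

### C. Various Wrapped Branes

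In an oriented background the M2 and M5 worldvolumes are oriented. The homology of $Y$ gives the following branes:

- $(i)$ an unwrapped M2 brane, which is a domain wall;
- $(ii)$ an M2 brane on a one-cycle, which is a string with charge in $\Gamma^{\rm ab}$;
- $(iii)$ an M2 brane on a three-cycle, which is an instanton;
- $(iv)$ an M5 brane on a three-cycle, which is a domain wall labelled by $H^4(Y)$;
- $(v)$ an M5 brane on a five-cycle, which is a baryon vertex labelled by $H^2(Y)$.

An M5 brane on a one-cycle does not fit into $AdS_4$. The unorientable cycles ${\bf RP}^2$ and ${\bf RP}^4$ considered in [4] cannot be wrapped in eleven dimensions.

The obstruction to wrapping is a class of degree four on the worldvolume [11,12]. It therefore arises only in case $(v)$, where we now compute it.

The two-form on the M5 brane has an anomaly given by a seven-dimensional Chern-Simons functional. On a bounding eightfold, the part that depends on the three-form is $\exp(\pi i\int G^2)$ [11,12]. The normal bundle of our brane is a complex line plus a trivial ${\bf R}^3$. Its Euler class correction to $G$ therefore vanishes, and $G$ is the restriction of the bulk field.

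Let the brane wrap $\Sigma\times S^1_\tau$, where $\Sigma$ is dual to $x=c_1(L_\chi)$. A torsion class $y\in H^2(\Sigma)$ defines a gauge transformation $y\,d\tau$ that leaves the three-form unchanged. The partition function vanishes unless every such transformation acts trivially [11,13]. This is the Gauss law of the two-form, and we call $\Sigma$ *allowed* if it holds. Otherwise the phases define a class in $H_1(\Sigma)$, on which an M2 brane must end.

Suppose that $y=c_1(L_\varphi)$ comes from $Y$. The cycle $\Sigma$ is the zero set of a section of $L_\chi$. Extend this section transversally over $Z$, and let $D$ be its zero set. The mapping torus $\Sigma\times T^2$ of the gauge transformation bounds $D\times T^2$, on which the four-form is $G+y\,d\tau\,d\sigma$. The last term squares to zero. Dividing by the functional at $y=0$, we find the phase $e^{2\pi i\Theta_a(x,y)}$ with
$$\Theta_a(x,y)\equiv\int_DyG=\int_Zxy\Big(a-\frac\lambda2\Big).\tag{7}$$

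The factor $1/2$ prevents us from reading (7) off from the cohomology ring of $Y$. However, in degree eight,
$$3\hat A\,{\rm ch}\big[(L_\chi-1)(L_\varphi-L_\varphi^{-1})\big]=x^3y+xy^3-\tfrac12xy\lambda .$$
With (2) this gives a formula that no longer involves $Z$:
$$\boxed{\,\Theta_a(x,y)\equiv\langle xy,\;a-x^2-y^2\rangle+3\,\xi\big((\chi-1)(\varphi-\varphi^{-1})\big)\,}\tag{8}$$
By (7), $\Theta_a$ is symmetric and bilinear.

The vanishing of $\Theta_a(x,\cdot)$ is necessary for any $\Sigma$ in the class $x$ to be allowed. It is also sufficient for a suitable $\Sigma$. To see this, consider polynomials with $f(gz)=\chi(g)f(z)$ and $f(0)=0$. As $\Gamma$ acts freely, interpolation and averaging produce one that is nonzero at any given $z\neq0$. Finitely many of them thus have no common zero except the origin. By Bertini's theorem a generic linear combination defines a hypersurface that is smooth away from the origin. Its link is simply connected [20]. The quotient $\Sigma$ of the link is dual to $x$ and has $\pi_1(\Sigma)=\Gamma$, so all torsion classes in $H^2(\Sigma)$ come from $Y$.

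We next show that there is a class $a_*$ such that
$$\Theta_a(x,y)=\langle xy,\,a-a_*\rangle\quad\text{for all }x,y.\tag{9}$$
It is enough to treat $a=0$, and the odd and 2-primary parts can be considered separately. Since $2\Theta_0=-\langle xy,\lambda\rangle$, the odd part of $a_*$ is $\lambda/2$.

For the 2-primary part, let $S$ be a Sylow 2-subgroup. It acts freely on a sphere, so it is cyclic or generalized quaternion. Restriction to $S$ is injective on 2-primary cohomology.

Suppose $S$ is quaternion. Then the relevant characters have order at most two, and the last term of (8) vanishes. On $S$, the class $x^2$ has order at most two in $H^4(S)={\bf Z}_{|S|}$, so it is divisible by two. Hence $x^3=0$, and likewise $y^3=0$. Thus $\Theta_0=0$, and the 2-primary part of $a_*$ can be taken to be zero.

Suppose $S$ is cyclic. Then $\Gamma$ retracts onto $S$ by Burnside's theorem, and the relevant classes are the multiples of one class $x$ of order $|S|$. The number $\langle x^2,x^2\rangle$ also has order $|S|$, because its odd multiple by $[\Gamma:S]$ is the linking number of a generator on the lens space $S^7/S$. So $\Theta_0(x,x)$ is a multiple of $\langle x^2,x^2\rangle$, and a multiple of $x^2$ solves (9).

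The linking pairing of $H^2(Y)$ with $H^6(Y)$ is perfect. We conclude that
$$\boxed{\,\text{the class }x\text{ contains an allowed five-cycle}\iff x(a-a_*)=0\ \text{ in }H^6(Y).\,}\tag{10}$$
If the product is nonzero, it is the charge in $\Gamma^{\rm ab}$ of the string that must end on the vertex.

For $\Gamma={\bf Z}_k$, the integrand of (7) at $x=y=u$ has the form required in (5), with ${\cal P}_0=\ell$. Hence
$$\Theta_a(u,u)\equiv-\frac{W'\ell}{k},\qquad a_*=\frac{k^2+\sum_iw_i^2}{4}\,u^2 .\tag{11}$$
The lens space $\{z_i=0\}/{\bf Z}_k$ is dual to $w_iu$ and has fundamental group ${\bf Z}_k$. It is therefore allowed precisely when $\ell=0$ mod $k$.

## III. Gauge Theory and Branes on $S^7/\Gamma$

### A. Domain Walls

The wall of type $(i)$ changes $Q$ by one. The wall of type $(iv)$ is a magnetic source for $G$. As in [2], crossing it changes $a$ by the class $c$ dual to the wrapped three-cycle. For $\Gamma={\bf Z}_k$ and $c=ju^2$, equation (6) gives
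$$\delta Q\equiv-\frac{W'j(2\ell+j)}{2k}.$$
By (10), a baryon vertex of class $x$ acquires a string of charge $xc$ when it passes through the wall.

In particular, the M5 brane on ${\bf RP}^3\subset{\bf RP}^7$ exists for both values of the torsion and changes $Q$ by $\pm1/4$ modulo one. It separates the fixed point of the $O(2N)$ theory from that of the $O(2N+1)$ theory [3]. Contrary to the suggestion in [4], it does change the boundary theory.

### B. The Baryon Vertex for ${\cal N}\geq5$

On ${\bf RP}^7$, equation (11) gives $a_*=0$. The M5 brane on ${\bf RP}^5$ therefore exists without torsion and is forbidden with torsion, which reverses the restriction proposed in [4]. It is the Pfaffian-like state that was missing there, known today as the dibaryon of the $k=2$ ABJM theory [5]. As usual, whether an allowed brane appears as a local operator depends on the boundary conditions of the discrete gauge fields [10].

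More generally, let $\Gamma\subset SU(2)$ act on two copies of the doublet $\rho$. The class $v=c_2(\rho)$ generates $H^4(Y)={\bf Z}_{|\Gamma|}$, and $\lambda=-2v$. Multiplication by $v$ is the periodicity isomorphism $H^2\to H^6$. For $a=mv$, condition (10) becomes
$$\chi^{\,m+1-h/2}=1,\tag{12}$$
where $h$ is the Coxeter number of the ADE type of $\Gamma$, and $h/2$ is read as zero if $h$ is odd. We verify this case by case.

- For ${\bf Z}_k$ we have $v=-u^2$ and $n_*=1+k(k-1)/2$, which gives (12) with $h=k$. This reproduces in eleven dimensions the Freed-Witten shift of [7].
- For $E_6$ the character group is ${\bf Z}_3$, so $a_*=\lambda/2=-v$. For $E_8$ it is trivial.
- For $E_7$, and for the binary dihedral group of order $4k$ with $k$ even, the characters have order at most two and $S$ is quaternion. So $a_*=0$, while $h/2-1$ equals $8$ and $k$ respectively.
- For the binary dihedral group with $k$ odd, the characters are generated by $\chi$ of order four. Only the $2k$ elements with $\chi=\pm i$ contribute to $\xi$ in (8). They have $\det(1-g)=4$, so $\xi=-1/4$. Passing to the $k$-fold cover $S^7/{\bf Z}_4$ gives $\langle x^2,v\rangle=-\langle x^2,x^2\rangle=k/4$. Therefore $\Theta_a(x,x)\equiv(mk-1)/4$, which vanishes for $m=k$ mod 4, as (12) requires.

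For $k=3$ mod 4, the last answer is not what one would obtain by restricting $a$ to the subgroup ${\bf Z}_4$. The shift in (8) is a bordism invariant, and it need not be preserved by covering maps.

This feature can be checked against field theory at $k=3$. Here $\hat A\,{\rm ch}(\rho-2)=v(v+\lambda)/12$ and $\langle v,v\rangle=-1/12$. Equations (2) and (3) then give
$$Q\equiv\frac12-\frac{11}{288}-\frac{m(m+2)}{24}.$$
The sphere partition function of the $O(2N)_{2k}\times USp(2N)_{-k}$ theory is an Airy function of $N-k/24-5/24k$ [21]. Scaling from $S^7$ identifies this combination with $Q-3/(8|\Gamma|)$, so that $Q=N-1/8-11/288$ at $k=3$. The two expressions agree only for $m=3$ or $7$ mod 12. Both values are $3$ mod 4, so all four baryon classes are allowed. This is as expected for equal ranks, where the quotient of $SO\times USp$ by its center exists [22].

### C. The Exact Dimension of the Baryon Vertex

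Let $\Gamma={\bf Z}_k$ and $\ell=0$. By (6),
$$N=Q+\frac{k^2-1}{24k}\tag{13}$$
is an integer. Consider the M5 brane on $\Sigma=\{z_1=0\}/{\bf Z}_k$ at the center of $AdS_4$.

Let $R_j$ be its charges under the four rotations, normalized so that $z_j$ has charge one. These charges have no additive ambiguity, since $H^2(Y,{\bf R})=H^5(Y,{\bf R})=0$. There is no worldvolume flux to choose, since $H^3(\Sigma)=0$. A spinless BPS state has $\Delta=\frac12\sum R_j$. Put
$$t_j=e^{\epsilon_j},\qquad \epsilon=\sum_j\epsilon_j,\qquad q=e^\epsilon,\qquad {\cal E}=\sum_jR_j\epsilon_j .$$

We make two standard assumptions. First, ${\cal E}$ has a large $N$ expansion governed by the bulk and brane effective actions, with local counterterms. Second, the one-loop vacuum charge on the brane is the supersymmetric Casimir energy, to which only the modes counted by the index contribute [23].

On the cover, the single-particle index of the brane is [14]
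$$\begin{aligned}I(t)&=\frac{t_1^{-1}+q-t_2t_3-t_3t_4-t_4t_2+t_2t_3t_4}{(1-t_2)(1-t_3)(1-t_4)}\\&=1+\sum_{j=2}^4\frac{t_j}{1-t_j}-\frac{(1-t_1^{-1})(1-q)}{(1-t_2)(1-t_3)(1-t_4)} .\end{aligned}\tag{14}$$
On $\Sigma$ we keep the ${\bf Z}_k$ invariant modes. This removes the only mode of negative energy, $t_1^{-1}$. Any modes of zero energy rotate the hyperplane and complete the vacuum to a multiplet of the isometry group. The vacuum is invariant under spatial rotations of $AdS_4$.

Each bosonic or fermionic mode contributes $\pm\frac12$ of its charges to the vacuum. The one-loop term is therefore
$${\cal E}_{\rm 1\text{-}loop}=\frac1{2k}\sum_{g\in{\bf Z}_k}\frac{d}{d\beta}\,I\big(g_je^{\beta\epsilon_j}\big)\Big|_{\beta=0}.\tag{15}$$
The term with $g=1$ diverges and must be combined with local counterterms. The other terms are finite and independent of the scheme, because $g$ has no fixed points.

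We do not need to compute the term with $g=1$. Our configuration is the quotient of a single M5 brane on $S^5\subset S^7$ with flux $kQ$. Every tree-level contribution is $1/k$ times its value on this cover, including higher-derivative terms and the back-reaction of the brane. The same is true of the $g=1$ term.

On $S^7$ with flux $n$, the brane is the maximal giant graviton, whose weight is exactly $t_1^n$ [14]. So on the cover these contributions add up to $n\epsilon_1$, apart from terms that vanish at large $n$. On $Y$ they give
$${\cal E}_{\rm local}=Q\,\epsilon_1 .\tag{16}$$

For $g\neq1$ we have $g_1g_2g_3g_4=1$, and the second form of (14) gives
$$\frac{dI}{d\beta}\Big|_0=-\sum_{j=2}^4\frac{\epsilon_j}{4\sin^2\pi\theta_j}+\frac\epsilon4\Big(1-\sum_{2\le i<j\le4}\cot\pi\theta_i\cot\pi\theta_j\Big).$$
Introduce the Dedekind sums
$$s_{ij}=\sum_{g\neq1}\big(\theta_i-\tfrac12\big)\big(\theta_j-\tfrac12\big),\qquad s_{jj}=s_0=\frac{(k-1)(k-2)}{12k}.$$
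We use the classical identities
$$\sum_{g\ne1}\frac1{4\sin^2\pi\theta_j}=\frac{k^2-1}{12},\qquad\sum_{g\neq1}\cot\pi\theta_i\cot\pi\theta_j=4k\,s_{ij}.$$
The terms of (15) with $g\neq1$ then add up to
$${\cal E}_{\rm twisted}=\frac{k^2-1}{24k}\,\epsilon_1-J_1\epsilon,\qquad J_1=\tfrac12\big(s_0+s_{23}+s_{34}+s_{24}\big).\tag{17}$$

The number $J_1$ has a simpler form. By the definition of the age [24],
$$\sum_{j=2}^4\big(\theta_j-\tfrac12\big)=\big({\rm age}(g)-2\big)-\big(\theta_1-\tfrac12\big).$$
Squaring this and summing over $g\neq1$ gives
$$4J_1=\sum_{g\ne1}\big({\rm age}(g)-2\big)^2-2\sum_{g\neq1}\big({\rm age}(g)-2\big)\big(\theta_1-\tfrac12\big).$$
The age is 1, 2 or 3. Inversion exchanges ages 1 and 3 and reverses the sign of $\theta_1-\frac12$. Each pair $g,g^{-1}$ with ${\rm age}(g)=1$ thus contributes $2+4(\theta_1-\frac12)=4\theta_1$, and
$$J_1=\sum_{{\rm age}(g)=1}\theta_1(g).\tag{18}$$

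Adding (16) and (17) and using (13), we obtain ${\cal E}=N\epsilon_1-J_1\epsilon$. The same calculation applies to each hyperplane $z_i=0$, so
$$\boxed{\,R_j=N\delta_{ij}-J_i,\qquad \Delta_i=\frac N2-2J_i\,}\tag{19}$$
which is (1).

The terms omitted so far vanish at large $N$. The nonlocal part of a second loop on the brane is of order $1/N$. That of a bulk loop is of order $N\cdot N^{-3/2}$, since Newton's constant is of order $N^{-3/2}$ in AdS units.

On the other hand, $k$ copies of the vertex carry no baryon number. Their charges lie in the weight lattice of the isometry group, so $kR_j\in\frac12{\bf Z}$. The values (19) already satisfy this condition. The remainder is thus a multiple of $1/2k$ that tends to zero, and it must vanish for all sufficiently large $N$.

The result passes two checks.

First, it gives correctly quantized charges. The fraction $(k^2-1)/24k$ in (17) came from the spectrum on $S^5/{\bf Z}_k$. The fraction in (6) came from the index theorem in eight dimensions. They cancel for all weights at the value of the torsion selected by the Gauss law (11). Moreover, if $\sum_ib_iw_i=0$ mod $k$, then (18) shows that $\sum_ib_iJ_i$ is an integer. Every product of baryons with zero baryon number therefore has the charges of a ${\bf Z}_k$ invariant Laurent monomial.

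Second, for weights $(1,-1,w,-w)$ every $g\ne1$ has age two, and $\Delta=N/2$. In the ABJM theory, (13) is the rank [6], and $N/2$ is the dimension of the determinant of a bifundamental field. On ${\bf RP}^7$ the Casimir energy supplies the $1/32$ that was missing in section IIA.

When elements of age one are present, the dimension differs from $N/2$. For example:

| $\Gamma$ | weights | $Q$ | baryon dimensions |
|---|---|---|---|
| ${\bf Z}_2$ | $(1,1,1,1)$ | $N-1/16$ | $N/2$ |
| ${\bf Z}_4$ | $(1,1,1,1)$ | $N-5/32$ | $N/2-1/2$ |
| ${\bf Z}_5$ | $(1,1,1,2)$ | $N-1/5$ | $N/2-2/5$ for $i\le3$, and $N/2-4/5$ for $i=4$ |

The shift has a heuristic interpretation, which is not used above. The orbifold in the second line has the crepant resolution ${\cal O}(-4)\to{\bf CP}^3$. There $z_1^4$ vanishes four times on the divisor wrapped by the baryon and once on ${\bf CP}^3$. A Euclidean M5 brane on ${\bf CP}^3$ generates a superpotential [25], which has dimension two. The product of $z_1^4$ over $N$ membranes has dimension $2N$. One therefore expects $4\Delta+2=2N$, in agreement with (19).

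## IV. Discussion

We have determined the topological restrictions on wrapped M2 and M5 branes for every free quotient of $S^7$ by a subgroup of $SU(4)$ and every discrete torsion. The only obstruction concerns the baryon vertex, and it is given by (8) and (10). For cyclic groups we found the M2 brane charge (6) and the baryon charges (19).

The dimension was computed only for cyclic groups. A nonabelian $\Gamma$ preserves no hyperplane, so its smooth BPS vertices wrap hypersurfaces of higher degree. These can support worldvolume flux, which must be included in the calculation of section IIIC. We also know of no Lagrangian for the examples with $J_i\neq0$. In those cases (19) is a prediction for the dual theory.

The authors of [4] asked about Einstein seven-manifolds that are not locally $S^7$. The derivation of (8) applies to any spin rational homology sphere, with $\xi$ replaced by the corresponding eta invariant. It gives a necessary condition for wrapping on all such spaces. We have not proved its sufficiency, or the existence of $a_*$, in that generality.
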